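\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Overpacking and final states in the aggregation of finite-size particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Holm--Putkaradze equation describes attracting particles whose mobility depends on an averaged density $\rb$. We study it without diffusion, for nonnegative mobilities that vanish once $\rb$ reaches $1$. Its final states were expected to be patches with $\rb=1$. We prove that the particles can pack more tightly than this, and determine exactly how tightly. If $\rb\le1$ initially and the mass is $M$, then $\int\rb\dd\rho\le2M$ at all times, in every dimension. On the line, for $M\ge2$, one also has $\rb\le1+\arcsin(1-e^{1-M/2})<1+\pi/2$. Every compactly supported initial measure on the line generates a unique order-preserving solution, which converges to a stationary state. In every dimension, dilute radial clouds under long-range attraction freeze into a new explicit profile whose bulk density is \emph{twice} the jamming density. This profile shows that both bounds are sharp. Finally, among patches with $\rb=1$ and given mass, the ball alone has least energy.
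\end{abstract}

\tableofcontents

\section{Background on continuum models of aggregation with crowding}

Mutual attraction concentrates matter, and a continuum model must specify what stops the concentration. In the Keller--Segel model \cite{KS} only diffusion opposes it. Without diffusion, a potential with a corner at the origin drives bounded densities to blow up \cite{BCL}. The solution continues as a measure, and compactly supported data collapse to one point in finite time \cite{CDFLS}. See \cite{JV} for the one-dimensional theory.

The size of the particles may be taken into account by limiting the pointwise density. Craig, Kim and Yao \cite{CKY} imposed a height constraint and proved that planar patches under Newtonian attraction tend to a disk. Di Francesco, Fagioli and Radici \cite{DFR} constructed entropy solutions on the line for a mobility that vanishes at a maximal density. For such mobilities and a quadratic potential in the plane, Perugini and Radici \cite{PR} recently proved convergence to a saturated star-shaped patch. In all these models the density never exceeds its saturation value.

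Holm and Putkaradze \cite{HP1,HP2}, motivated by the self-assembly of nanoparticles, let the mobility depend on an \emph{averaged} density $\rb$ instead. They found point-mass solutions, called clumpons, and stationary jammed patches with $\rb=1$. On the basis of simulations they proposed that these patches are the final states, whatever the form of a mobility that vanishes at $\rb=1$. They also conjectured that elliptical patches are more stable than circular ones.

Symmetric averaging destroys the maximum principle. In nonlocal traffic models such a principle holds for monotone one-sided kernels \cite{BG}, and an approximate version holds on bounded time intervals for certain non-monotone kernels \cite{KP}. Its failure in general was observed numerically in \cite{ACT}, and symmetric kernels can also spoil the local limit \cite{CCS}. We know of no earlier sharp bound on the overshoot that is uniform in time. Nor do we know of a convergence theorem for the Holm--Putkaradze equation with vanishing mobility.

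\section{The aggregation equation with nonlocal mobility}

We take the averaging length as the unit of length. The equation of \cite{HP2} with zero diffusivity is
\begin{equation}\label{eq}
\partial_t\rho+\operatorname{div}\big(\rho\,\mu(\rb)\nabla\Phi\big)=0,
\qquad \rb=H*\rho,\qquad \Phi=G*\rho
\end{equation}
in $\R^d$. Here $H$ and $G$ are the Green's functions of $1-\Delta$ and $\alpha^{-2}-\Delta$, and $\alpha$ is the range of the attraction. On the line $H=\frac12e^{-|x|}$. The density $\rho_t$ is a positive measure of mass $M$.

The mobility is always Lipschitz and nonnegative, so that the energy $E=-\frac12\int\Phi\dd\rho$ does not increase along smooth solutions. We call $\mu$ a \emph{jamming mobility} if
\[
\mu(0)=1,\qquad \mu>0\ \text{ on }[0,1),\qquad \mu=0\ \text{ on }[1,\infty].
\]
The basic example is $(1-\rb)_+$.

\paragraph{Solutions}
A solution is a family of absolutely continuous paths $X(a,\cdot)$, indexed measurably by labels $a$ in a measure space $(\Omega,\lambda)$. The measure $\rho_t$ is the image of $\lambda$ under $X(\cdot,t)$, and
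\begin{equation}\label{lag}
\dot X=\mu\big(\rb(X,t)\big)\,F(X,t)\quad\text{for a.e. }t,\qquad F=\nabla\Phi .
\end{equation}
At a point mass on the line, or on a spherical layer, $F$ is the mean of its two one-sided values. Null sets of labels are discarded without comment. By the superposition principle \cite[Theorem 8.2.1]{AGS}, every weakly continuous distributional solution whose velocity lies in $L^2(\mathrm{d}\rho_t\,\mathrm{d}t)$ has this form. A solution on the line is \emph{ordered} if its labels are $m\in(0,M)$, with Lebesgue measure, and $X$ is nondecreasing in $m$.

\paragraph{Flat patches}
We call $\rho$ a \emph{flat patch} if $\rb\le1$ everywhere and $\rb=1$ $\rho$-almost everywhere. These are the capacitary measures of the kernel $H$, and they include the jammed states of \cite{HP2}, such as $\mathbf 1_{[-L,L]}+\delta_{-L}+\delta_L$. Every flat patch has $\int\rb\dd\rho=M$.

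\paragraph{Purpose and scope}
Section~\ref{s:bounds} bounds the overshoot of $\rb$. Section~\ref{s:line} proves convergence on the line. Section~\ref{s:dilute} computes the state reached from a dilute cloud, which is not flat and which attains the bounds. Section~\ref{s:ball} compares flat patches of different shapes.

The simulations of jamming in \cite{HP2} used a small positive diffusivity and the mobility $1-\rb$, which changes sign. We make no claim about that case. Our results concern the diffusionless gradient flow formulated in the same paper.

\section{Bounds on the averaged density: the order of freezing}\label{s:bounds}

A particle at rest can be buried by later arrivals, so $\rb$ may rise above $1$. The following theorem limits this rise. Let $1/\mathrm{Cap}(A)$ be the infimum of $\iint H(x-y)\dd\nu\dd\nu$ over probability measures $\nu$ concentrated on $A$.

\begin{thm}\label{t:bounds}
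Let $\mu=0$ on $(1,\infty]$ and $\rb(\cdot,0)\le1$. Every solution has the following properties at every time $t$.
\begin{enumerate}
\item[(a)] In any dimension, and for any Borel set $A$,
\begin{equation}\label{two}
\iint_{A\times A}H(x-y)\dd\rho_t(x)\dd\rho_t(y)\le2\rho_t(A).
\end{equation}
In particular $\int\rb\dd\rho_t\le2M$ and $\rho_t(A)\le2\,\mathrm{Cap}(A)$.
\item[(b)] If $d=1$ and $M\ge2$, then for all $x$
\begin{equation}\label{arcsin}
\rb(x,t)\le1+\arcsin\big(1-e^{1-M/2}\big)<1+\frac\pi2 .
\end{equation}
\end{enumerate}
\end{thm}

Thus $\rb$ stays bounded in $H^1(\R^d)$, and for $d\ge2$ no point mass can form. For $d=1$ and $M<2$ one trivially has $\rb\le M/2$.

\subsection{Freezing times}

Fix $t$, write $X_a=X(a,t)$, and set
\[
u(a,s)=\int H\big(X(a,s)-X(b,s)\big)\dd\lambda(b),\qquad
\tau(a)=\max\{s\le t:\ u(a,s)\le1\}.
\]
Truncating $H$ exhibits $u$ as an increasing limit of functions that are continuous in $s$ and measurable in $a$. Hence $u$ is lower semicontinuous in $s$. Since $u(a,0)\le1$, the maximum exists. The same approximation shows that $\tau$ is measurable.

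The label $a$ is at rest during $[\tau(a),t]$. So if $\tau(b)\le\tau(a)$, both labels already occupy their positions $X_a$ and $X_b$ at time $\tau(a)$. It follows that
\begin{equation}\label{order}
\int_{\{\tau(b)\le\tau(a)\}}H(X_a-X_b)\dd\lambda(b)\le u(a,\tau(a))\le1 .
\end{equation}
Restrict both labels to $\{X\in A\}$ and integrate in $a$. The kernel is even, and each pair satisfies $\tau(b)\le\tau(a)$ or the reverse inequality. This gives \eqref{two}. The left side of \eqref{two} is at least $\rho_t(A)^2/\mathrm{Cap}(A)$, which completes the proof of (a).

The passage from \eqref{order} to \eqref{two} is the familiar count of the edges of a degenerate graph \cite{LW}. Here the dynamics supplies the ordering.

\subsection{The pointwise bound on the line}

By translation it suffices to bound $U=\rb(0,t)$, and we may assume $U>1$. We rebuild $\rho_t$ in the order of freezing, using the averaged density at the origin as a clock.

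Let $\mathrm{d}\nu=H(X_a)\dd\lambda$, a measure of mass $U$. To break ties, attach to each label an independent uniform variable $p\in[0,1]$, and put
\[
s(a)=\nu\{\tau<\tau(a)\}+p\,\nu\{\tau=\tau(a)\}.
\]
Then $s$ maps $\nu$ to Lebesgue measure on $[0,U]$, and $s(b)<s(a)$ implies $\tau(b)\le\tau(a)$. The continuous functions
\begin{equation}\label{usig}
u_\sigma(x)=\int_{\{s(b)<\sigma\}}H(x-X_b)\dd\lambda(b)
=\int_{\{s(b)<\sigma\}}e^{|X_b|-|x-X_b|}\dd\nu(b)
\end{equation}
increase with $\sigma$ and vanish at infinity. They satisfy $u_\sigma(0)=\sigma$ and, by \eqref{order}, $u_{s(a)}(X_a)\le1$.

For $1<\sigma\le U$, let $r_\pm(\sigma)$ be the least positive numbers with $u_\sigma(\pm r_\pm)=1$, and put $z_\pm=e^{r_\pm}$. These functions are nondecreasing. A label with $s(a)>1$ must have $X_a\ge r_+(s(a))$ or $X_a\le-r_-(s(a))$. Let $\theta_\pm(\sigma)\dd\sigma$ be the images under $s$ of the restrictions of $\nu$ to these two classes. Then $\theta_++\theta_-=1$ on $(1,U)$.

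Evaluate \eqref{usig} at $x=r_+(\sigma)$. The last integrand is at least $e^{-x}$ for every label. For labels of the first class it equals $e^{2\min(x,X_b)-x}$, which is at least $z_+(s(b))^2e^{-x}$. The left side is treated in the same way, and we obtain
\[
z_\pm(\sigma)\ge1+\int_1^\sigma\big(\theta_\pm z_\pm^2+\theta_\mp\big)\dd\sigma' .
\]
By monotone Picard iteration, the solutions of the Riccati equations
\begin{equation}\label{ric}
y_\pm'=\theta_\pm y_\pm^2+\theta_\mp,\qquad y_\pm(1)=1,
\end{equation}
exist on $[1,U]$ and satisfy $1<y_\pm\le z_\pm$ on $(1,U]$.

Write $y_\pm=\coth\zeta_\pm$ and $\zeta=\zeta_++\zeta_-$. Equation \eqref{ric} becomes $-\zeta_\pm'=\theta_\pm+\sinh^2\zeta_\pm$. Adding the two equations eliminates $\theta_\pm$:
\[
-\zeta'=\tfrac12(\cosh2\zeta_++\cosh2\zeta_-)\ge\cosh\zeta .
\]
Therefore
\begin{equation}\label{U}
U-1\le\int_{\zeta(U)}^\infty\sech r\dd r=\arcsin\big(\sech\zeta(U)\big).
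\end{equation}

It remains to bring in the mass. Equation \eqref{ric} also gives
\[
\big(\log(1+y_+y_-)\big)'=\theta_+y_++\theta_-y_- .
\]
Since $\mathrm{d}\lambda=2e^{|X_a|}\dd\nu$, we have $M\ge2+2\int_1^U(\theta_+y_++\theta_-y_-)\dd\sigma$. Hence, at $\sigma=U$,
\[
e^{M/2-1}\ge\frac{1+y_+y_-}{2}
=\frac{\cosh\zeta}{\cosh\zeta-\cosh(\zeta_+-\zeta_-)}
\ge\frac1{1-\sech\zeta}.
\]
Together with \eqref{U}, this proves \eqref{arcsin}. \qed

\medskip
The force played no role in this section. Theorem~\ref{t:bounds} therefore holds for any velocity field that vanishes where $\rb>1$. Part (a) holds for any even, nonnegative, lower semicontinuous filter $H$.

\section{Clumpons and the approach to a final state in one dimension}\label{s:line}

On the line the force is
\[
F(x)=\int\sgn(y-x)\,g(|y-x|)\dd\rho(y),\qquad g(r)=\tfrac12e^{-r/\alpha},
\]
with $\sgn0=0$. Energy dissipation controls only the time integral of the squared speed, which does not imply convergence. We shall bound the distance travelled. Let $w_{\max}(t)$ be the largest point mass of $\rho_t$, or $0$ if there is none.

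\begin{thm}\label{t:line}
Let $d=1$, and let $\rho_0$ be any positive measure of mass $M$ supported in an interval of length $R$.
\begin{enumerate}
\item[(a)] There is a unique ordered solution. It is global and stays in that interval.
\item[(b)] Whenever $w_{\max}(T)<M$, and whatever the mobility $\mu\ge0$,
\begin{equation}\label{length}
\int_0^T\!\!\int_0^M|\dot X|\dd m\dd t\le
\frac{2\alpha\,e^{2R/\alpha}M^3}{M^2-w_{\max}(T)^2}.
\end{equation}
\item[(c)] For a jamming mobility, $\rho_t$ converges weakly to a stationary state $\rho_\infty$. If $M\le2$, the limit is a single clumpon, and it is reached in finite time when $M<2$. If $M>2$, the total distance travelled is finite, $\rb_\infty\ge1$ at both ends of the support, and $\rho_\infty$-almost every point has $\rb_\infty\ge1$ or $F=0$.
\end{enumerate}
\end{thm}

\subsection{Construction of weak solutions}

We use the description of sticky particles by the cone of monotone maps \cite{BGSW}. Let $\mathcal C\subset L^2(0,M)$ be the cone of nondecreasing functions. For $X\in\mathcal C$, let $P_X$ be the orthogonal projection that averages a function over each maximal interval on which $X$ is constant. Consider
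\begin{equation}\label{vi}
X(t)\in\mathcal C,\qquad\langle b-\dot X,\,Y-X\rangle\le0
\quad\text{for all }Y\in\mathcal C\text{ and a.e. }t .
\end{equation}
By \cite[Chapter III]{Br}, for $X(0)\in\mathcal C$ and $b\in L^2(0,T;L^2)$ this problem has a unique solution in $H^1(0,T;L^2)$. Two solutions satisfy
\begin{equation}\label{stab}
\|X(t)-\tilde X(t)\|\le\|X(0)-\tilde X(0)\|+\int_0^t\|b-\tilde b\|\dd s .
\end{equation}

\begin{lem}\label{l:proj}
A solution of \eqref{vi} satisfies $\dot X=P_Xb$. The converse holds for curves in $\mathcal C$ if $b$ is nonincreasing on each interval where $X$ is constant.
\end{lem}

\begin{proof}
On such an interval, both $X(t+h)-X(t)$ and $X(t-h)-X(t)$ are nondecreasing. Hence $\dot X$ is constant there, that is, $\dot X=P_X\dot X$. Now take $Y=X\pm\varphi(X)$, where $\varphi$ has Lipschitz constant $1$. This shows that $b-\dot X$ is orthogonal to $\varphi(X)$. These functions span a dense subspace of the range of $P_X$, so $\dot X=P_Xb$.

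Conversely, $\langle b-P_Xb,Y-X\rangle=\langle b-P_Xb,Y\rangle\le0$, by Chebyshev's inequality for oppositely ordered functions on each interval.
\end{proof}

Define
\[
\mathcal B(X)(m)=\mu\big(\rb(X(m))\big)\int_0^M\sgn(m'-m)\,g\big(|X(m')-X(m)|\big)\dd m' .
\]
Because the sign involves labels and not positions, $\mathcal B$ is bounded and Lipschitz on $L^2$. On an interval where $X$ is constant, $\mathcal B(X)$ is nonincreasing and has mean $\mu F$. By Lemma~\ref{l:proj}, ordered solutions are exactly the solutions of \eqref{vi} with $b=\mathcal B(X)$. Picard iteration with \eqref{stab} gives global existence, uniqueness and continuous dependence in $L^2$.

If $\rho_0$ consists of finitely many clumpons, with masses $w_i$ and positions $q_i$, we may solve
\begin{equation}\label{ode}
\dot q_i=\mu(\rb(q_i))F_i,\qquad
F_i=\sum_jw_j\sgn(q_j-q_i)\,g(|q_j-q_i|),
\end{equation}
and merge the clumpons when they collide. This produces an ordered solution, hence the unique one. Its outermost clumpons never move outward. Every ordered solution is a limit of such solutions, locally uniformly in time. This proves (a).

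\subsection{Estimate of the distance travelled}

For a solution of \eqref{ode}, put
\[
W=\sum_iw_i|F_i|,\qquad Q=\tfrac12\sum_{i\ne j}w_iw_j,
\qquad\text{so that}\quad 0\le W\le Q\le M^2/2 .
\]
We show that motion increases $W$. The losses of $W$ at collisions are charged to $Q$, in the manner of Glimm's interaction functional \cite{Gl}.

Between collisions,
\[
\dot F_i=\sum_{j\neq i}w_jk_{ij}(\dot q_i-\dot q_j),\qquad
k_{ij}=-g'(|q_i-q_j|)\ge\frac{e^{-R/\alpha}}{2\alpha}.
\]
Let $\sigma_i=\sgn F_i$. Since $k_{ij}$ is symmetric, for a.e.\ $t$ we have
\begin{equation}\label{Wdot}
\dot W=\sum_{i\ne j}w_iw_jk_{ij}\,\dot q_i\,(\sigma_i-\sigma_j).
\end{equation}
As $\mu\ge0$, we have $\dot q_i=\sigma_i|\dot q_i|$. So every term is nonnegative, and $\dot q_i(\sigma_i-\sigma_j)=2|\dot q_i|$ when the signs are opposite. Moreover $\sum w_iF_i=0$ and $|F_i|\le M/2$. Hence each of the classes $\{\sigma_i=1\}$ and $\{\sigma_i=-1\}$ has mass at least $W/M$.

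To bound $W$ from below, cut the line so that the mass $p$ on the left satisfies $|p-M/2|\le w_{\max}/2$. The total force on either side has magnitude at least $g(R)\,p(M-p)$. Thus $W\ge\frac14e^{-R/\alpha}(M^2-w_{\max}^2)$, and \eqref{Wdot} gives
\begin{equation}\label{Wlow}
\dot W\ge\frac{e^{-2R/\alpha}\,(M^2-w_{\max}^2)}{4\alpha M}\sum_iw_i|\dot q_i| .
\end{equation}

Suppose that a group of clumpons merges. The limiting force on a member $i$ differs from the force on the merged clumpon by at most $\frac12\sum w_j$, summed over the other members. All other forces are continuous. So $W$ drops by no more than $Q$ does, and $Q-W$ does not increase. Consequently $\int_0^T\dot W\dd t\le M^2/2$. Since $w_{\max}$ is nondecreasing, \eqref{Wlow} yields \eqref{length} for finitely many clumpons.

The length of a curve in $L^1(0,M)$ is lower semicontinuous under uniform convergence. The largest point mass is upper semicontinuous under weak convergence on a compact interval. Hence \eqref{length} passes to all ordered solutions, which proves (b).

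\subsection{Collapse or jamming}

\paragraph{Mass $M\le2$}
Consider finitely many clumpons whose support has diameter $D>0$, and put $c=(1+e^{-D})/2<1$. By convexity of the exponential, the values of $\rb$ at the two ends have sum at most $Mc$. So one end clumpon has $\rb\le Mc/2\le c$, and its mass is at most $Mc$. Hence
\[
\dot D\le-g(R)\,M(1-c)\min_{[0,c]}\mu .
\]
The convex hulls of the supports are nested, and they shrink to a point at a rate independent of the number of clumpons. If $M<2$, then $\mu(\rb)\ge\mu_0>0$, and adding the speeds of the two ends gives $\dot D\le-\mu_0g(R)M$. Both conclusions pass to the limit.

\paragraph{Mass $M>2$}
If $w_{\max}\le2$ at all times, then \eqref{length} bounds the total distance. Otherwise a clumpon of mass $w>2$ is present at some time. It makes $\rb>1$ on a neighbourhood of itself. By continuity of $\rb$, it then stays in place forever and nothing else reaches it. If $w=M$, the solution is at rest from then on. If $w<M$, then $w_{\max}\le\max(w,M-w)<M$ at all later times, and \eqref{length} applies again.

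So $X(t)$ converges in $L^1$, and also in $L^2$ because it is bounded. By continuous dependence, the limit is a fixed point of the flow. This means that $\mu(\rb_\infty)F=0$ holds $\rho_\infty$-almost everywhere.

If the limit is a single clumpon, then $\rb_\infty=M/2>1$ on it. Otherwise $F\ne0$ at each end of the support. An end either carries a point mass or is a point of continuity of $F$. In both cases $\rb_\infty\ge1$ there. This proves (c). \qed

\section{The jammed state formed from a dilute cloud}\label{s:dilute}

A particle landing on the face of a large aggregate has matter on one side only. It sees half the bulk density, and it stops when that half equals $1$. This suggests a bulk density of $2$. We now turn this observation into a theorem.

\subsection{An exact stationary state}

Write $H(r)$ for the radial profile of $H$. Let $I$ be the regular radial solution of $\Delta I=I$ with $I(0)=1$. It is increasing, and $H$ is strictly decreasing. For $|x|=r$, the mean of $H(x-y)$ over the sphere $|y|=r'$ is
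\[
h(r,r')=I(\min(r,r'))\,H(\max(r,r')).
\]
Hence
\begin{equation}\label{h}
h(r,r')\le I(r)H(r),\qquad h(r,r')\le H(|r-r'|).
\end{equation}
As $r\to\infty$, the standard Bessel asymptotics give $H'/H\to-1$ and $|\partial B_r|\,I H\to\frac12$.

Let $\rho_*$ be the radial measure on $\overline{B_L}$ defined by
\begin{equation}\label{star}
H(r)\int_{|y|\le r}I(|y|)\dd\rho_*(y)=1,\qquad 0<r\le L .
\end{equation}
The radius $L$ is fixed by the mass $M$, where we assume $M>2$ if $d=1$. Equation \eqref{star} says that each shell feels averaged density $1$ from the matter inside it. Thus $\rb_*>1$ in $B_L$ and $\rb_*=1$ on $\partial B_L$, so $\rho_*$ is stationary.

For $0<r<L$ its density is $-H'/(|\partial B_r|IH^2)$. This expression tends to $2$ as $r\to\infty$. The first three cases are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
\emph{Dimension}&\emph{$\rho_*$ in $|x|=r<L$}\\ \hline
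$1$&$2\delta_0+1+\tanh r$\\ \hline
$2$&$K_1(r)\big/\big(rI_0(r)K_0(r)^2\big)$\\ \hline
$3$&$(1+1/r)(1+\coth r)$\\ \hline
\end{tabular}
\end{center}
Unlike the patches of \cite{HP2}, these states have no $\delta$-layer on the boundary.

Let $\Xi(m)$ be the radius of the smallest closed centred ball that holds mass at least $m$ when $L=\infty$. It is continuous and nondecreasing. Put
\[
\Lambda_*(m)=\int_0^mI(\Xi)\dd m',\qquad
\kappa(\Lambda)=\inf\{r>0:\ \Lambda H(r)\le1\}.
\]
Then \eqref{star} takes the form
\begin{equation}\label{Xi}
\Xi=\kappa(\Lambda_*),\qquad
\int_0^{\Lambda_*(m)}\frac{\mathrm{d}\Lambda}{I(\kappa(\Lambda))}=m .
\end{equation}

\subsection{Radial solutions and the selection theorem}

An \emph{ordered radial solution} consists of shells $m\in(0,M)$ whose radii $X(m,t)$ are nondecreasing in $m$. Let $V=|B_X|$. Where $X>0$, Gauss's theorem turns \eqref{lag} into
\begin{equation}\label{rad}
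\dot V=\mu(u)\,(S-\hat m),\qquad
u=\int_0^Mh\big(X(m),X(m')\big)\dd m',\qquad
S=\alpha^{-2}\!\int_{B_X}\!\Phi .
\end{equation}
Here $\hat m=P_Xm\ge m/2$. Since $\alpha^{-2}G(x)=\alpha^{-d}H(x/\alpha)$ is radially decreasing,
\begin{equation}\label{S}
0\le S\le M\int_{B_{X/\alpha}}H .
\end{equation}

For a jamming mobility, such solutions exist globally from any compactly supported radial density. For $d=1$ they are the even solutions given by Theorem~\ref{t:line}.

For $d\ge2$, put $\mathcal B(V)=\mu(u)(S-m)$, with $X=0$ where $V\le0$. This vanishes wherever $mH(X(m))\ge1$, so the singularity of $H$ plays no role. By dominated convergence, $\mathcal B$ is continuous from $\mathcal C$ to $L^2$, and it is uniformly bounded. Solve \eqref{vi} for $V$ with the delayed term $b(t)=\mathcal B(V((t-\epsilon)_+))$. Lemma~\ref{l:proj} bounds $|\dot V|$ uniformly. By the theorems of Helly and Arzel\`a--Ascoli, a subsequence converges in $L^2$, locally uniformly in time, as $\epsilon\to0$. By \eqref{stab} and Lemma~\ref{l:proj}, the limit solves \eqref{rad}. Its radii stay positive, because a shell is at rest when $mH(X)\ge1$.

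\begin{thm}\label{t:dilute}
Let $\mu$ be any jamming mobility and $d\ge1$. Let $f$ be a bounded radial density of mass $M$, supported in $\overline{B_R}$ and strictly decreasing there, with $M>2$ if $d=1$. Let $\rho^\ell$ be any ordered radial solution with initial density $\ell^{-d}f(x/\ell)$ and range $\alpha_\ell$. If $\ell\to\infty$ and $\alpha_\ell/\ell\to\infty$, then
\[
\rho^\ell_t\to\rho_*\quad\text{weakly, uniformly for }\ t\ge\ell^d|B_R|/M .
\]
\end{thm}

The limit depends on neither the shape of $f$ nor the mobility. We prove the theorem along an arbitrary sequence $\ell\to\infty$, by bounding the radii from both sides.

\subsection{Lower bound on the radii}

Let $\epsilon_\ell=4M\int_{B_{2\ell R/\alpha_\ell}}H$, which tends to $0$. By \eqref{rad} and \eqref{S},
\begin{equation}\label{in}
\dot V\le-\tfrac14m\,\mu(u)\qquad\text{if }m>\epsilon_\ell\text{ and }0<X\le2\ell R .
\end{equation}
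So the shells $m>\epsilon_\ell$ never move outward. All radii therefore remain at most $\ell R$, and $S\le\epsilon_\ell/4$.

For large $\ell$ we have $\rb(\cdot,0)\le1$. Fix $t$ and $m>\epsilon_\ell$, and let
\[
\Lambda(m)=\int_{\epsilon_\ell}^mI(X(m',t))\dd m' .
\]
At the freezing time $\tau(m)$ we have $u\le1$. After that time the shell $m$ is at rest, while the shells in $(\epsilon_\ell,m)$ can only move inward. Hence $H(X(m,t))\Lambda(m)\le1$, that is, $X\ge\kappa(\Lambda)$. It follows that $\Lambda'\ge I(\kappa(\Lambda))$. By \eqref{Xi}, $\Lambda(m)\ge\Lambda_*(m-\epsilon_\ell)$, and so
\begin{equation}\label{lower}
X(m,t)\ge\Xi(m-\epsilon_\ell)\qquad\text{for all }t\ge0 .
\end{equation}

\subsection{The shells arrive one at a time}

Put $Z^\ell(m,s)=\ell^{-d}V(m,\ell^ds)$. Initially $Z^\ell=m\Theta(m)$, where $1/\Theta(m)$ is the mean of $f$ over the centred ball of mass $m$. The function $\Theta$ is strictly increasing, with $\Theta(M)=|B_R|/M$. We claim that
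\begin{equation}\label{fall}
Z^\ell\to\max(Z^0,0),\qquad Z^0(m,s)=m\,(\Theta(m)-s).
\end{equation}

The functions $Z^\ell$ are bounded, monotone in $m$ and uniformly Lipschitz in $s$. So it suffices to identify an arbitrary pointwise subsequential limit $Z$. It is nonincreasing in $s$. Let $n(m,s)$ be the measure of $\{m':Z(m',s)=Z(m,s)\}$.

Suppose that $Z(m,s)>0$. The radius of shell $m$ then tends to infinity, and so does its distance from every shell outside this level set. By \eqref{h} and Fatou's lemma, $\limsup u\le Cn$ and $\limsup|\hat m-m|\le n$. Equation \eqref{rad} gives
\[
|\partial_sZ^\ell+m|\le C\big(u+|\hat m-m|+S\big),
\]
and the left side is bounded. A second use of Fatou's lemma yields
\begin{equation}\label{err}
|Z-Z^0|(m,s)\le C\int_0^sn(m,s')\dd s'\qquad\text{if }Z(m,s)>0 .
\end{equation}

Fix $z>0$. Let $e(s)$ be the supremum of $|Z-Z^0|$ over all $(m,s')$ with $s'\le s$ and $Z(m,s')\ge z$, or $0$ if there are none. We check that
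\[
n(m,s)\le4Me(s)/z\qquad\text{whenever }Z(m,s)\ge z .
\]
This is trivial if $e\ge z/2$. Otherwise, two labels $m'<m''$ in the level set satisfy $Z^0(m',s)\ge z/2$, and
\[
2e\ge Z^0(m'',s)-Z^0(m',s)\ge(m''-m')(\Theta(m')-s)\ge(m''-m')\frac z{2M}.
\]
Now \eqref{err} and Gronwall's inequality give $e=0$. Since $z$ is arbitrary, $Z=Z^0$ wherever $Z>0$. Continuity in $s$ then proves \eqref{fall}.

\subsection{Upper bound on the radii}

Fix $\eta>0$ and let $C_\eta=\sup_{r>\Xi(\eta)}I(r)H(r)$. This is finite, because $\Xi(\eta)>0$ for $d\ge2$ and $IH\le\frac12$ for $d=1$. Take $\delta<1/(2C_\eta)$ such that the labels $m_k=k\delta$ avoid the discarded null set, and put $\delta'=\delta/(1-2C_\eta\delta)$. For $k\ge1$ with $m_{k+1}<M$, choose $s_k\in(\Theta(m_k),\Theta(m_{k+1}))$. We prove by induction that
\begin{equation}\label{upper}
\xi_k:=\limsup_{\ell\to\infty}X(m_k,\ell^ds_k)\le\Xi(\eta+k\delta').
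\end{equation}

We may assume $\xi_k>\Xi(\eta)$, and we pass to a subsequence that realizes the upper limit. On the interval $[\Theta(m_k),s_k]$, the function $Z^\ell(m_k,\cdot)$ is positive and tends uniformly to $0$. By \eqref{in}, the integral of $\mu(u)$ over this interval tends to $0$. Since $\mu$ is continuous and positive on $[0,1)$, there are times in the interval at which $u(m_k)\ge1-o(1)$.

At those times the radius $r$ of shell $m_k$ is at least $X(m_k,\ell^ds_k)$. We split the integral for $u(m_k)$ into three parts.
\begin{itemize}
\item The shells beyond $m_{k+1}$ are at a diverging distance, by \eqref{fall}. They contribute $o(1)$.
\item The shells in $(m_{k-1},m_{k+1})$ contribute at most $2C_\eta\delta$, by \eqref{h}.
\item For $1\le j<k$, the shells in $(m_{j-1},m_j)$ have radius at most $X(m_j,\ell^ds_j)$, because $s_j<\Theta(m_k)$. They contribute at most $\delta H(r)\,(I(\xi_j)+o(1))$.
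\end{itemize}
Passing to the limit and using the induction hypothesis, we find
\[
1\le H(\xi_k)\sum_{1\le j<k}\delta'\,I\big(\Xi(\eta+j\delta')\big)
\le H(\xi_k)\,\Lambda_*(\eta+k\delta').
\]
For $k=1$ the sum is empty, so the case $\xi_1>\Xi(\eta)$ does not occur. For $k>1$, the inequality and \eqref{Xi} give \eqref{upper}.

Given $m<M$, take $\delta$ small and $k=\lceil m/\delta\rceil$. For all $t\ge\ell^d\Theta(M)$ we have $X(m,t)\le X(m_k,\ell^ds_k)$. Let $\ell\to\infty$, then $\delta\to0$, then $\eta\to0$. Together with \eqref{lower}, this shows that $X(m,t)\to\Xi(m)$ uniformly in these $t$. Dominated convergence completes the proof of Theorem~\ref{t:dilute}. \qed

\subsection{Sharpness of the bounds}

For $d\ge2$, the measure $\rho_*$ gives no mass to the origin or to any sphere. Integrating \eqref{star} against $\rho_*$ therefore gives $\int\rb_*\dd\rho_*=2M$. By lower semicontinuity and Theorem~\ref{t:bounds}, the solutions of Theorem~\ref{t:dilute} satisfy $\int\rb\dd\rho\to2M$. So the constant in \eqref{two} is optimal for every mass.

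For $d=1$ the same integral equals $2M-2$, so that constant is approached as $M\to\infty$. Moreover
\[
M=2+2\log(e^L\cosh L),\qquad
\rb_*(0)=1+\int_0^L\sech r\dd r=1+\arcsin(\tanh L).
\]
The first relation says that $\tanh L=1-e^{1-M/2}$. Hence \eqref{arcsin} is optimal for every $M>2$.

Finally, the condition $\rb\le1$ is closed under weak convergence, and $\rho_*$ violates it. So for large $\ell$ no flat patch, connected or not, is a limit point of $\rho^\ell_t$ as $t\to\infty$. The selection of flat patches proposed in \cite{HP2} thus fails for \eqref{eq}, for every jamming mobility and in every dimension.

\section{Flat patches in two and more dimensions: balls and ellipses}\label{s:ball}

Flat patches of every shape are stationary, so it is natural to rank them by energy. The round patch of radius $b$ is
\[
\rho_B=\mathbf 1_{B_b}-\frac{H'(b)}{H(b)}\,\delta_{\partial B_b},\qquad
u_B:=\rb_B=\min\big(1,H/H(b)\big),
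\]
where $\delta_{\partial B_b}$ is surface measure. For $d\ge2$, its mass $\int u_B$ increases continuously from $0$ to $\infty$ with $b$.

\begin{thm}\label{t:ball}
Let $d\ge2$ and $\alpha>1$. Among positive measures of mass $M$ with $\rb\le1$, the energy $E$ is minimized by the translates of $\rho_B$ and by no other measure.
\end{thm}

The proof adapts Talenti's comparison method \cite{Ta}. A related extremal property of balls, for moments of Newtonian equilibrium measures, is due to Clark and Laugesen \cite{CL}.

\subsection{Splitting the energy}

Put $u=\rb$ and $\gamma=1-\alpha^{-2}>0$. Then $\int u=M$ and $\|u\|_{H^1}^2=\int u\dd\rho\le M$. Two applications of the resolvent identity $G=H+\gamma H*G$ give
\begin{equation}\label{split}
-2E=\int u\dd\rho+\gamma\int u^2+\gamma^2\int u\,(G*u).
\end{equation}
The round patch maximizes the first term. We show that it also maximizes the other two.

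\subsection{Comparison with the ball}

Let $u^\#$ be the symmetric decreasing rearrangement of $u$. Let $u^*(v)$ be its value on the boundary of the centred ball of volume $v$, and let $P(v)$ be the perimeter of that ball. Since $u^\#\in H^1$, the function $u^*$ is locally absolutely continuous.

Test $u-\Delta u=\rho$ against $\min((u-c)_+,\epsilon)/\epsilon$ and let $\epsilon\to0$. For a.e.\ $c>0$,
\[
-\frac{\mathrm{d}}{\mathrm{d}c}\int_{\{u>c\}}|\nabla u|^2\le M-\int_{\{u>c\}}u .
\]
Write $v(c)=|\{u>c\}|$. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality bound the left side from below by $P(v(c))^2/|v'(c)|$, as in \cite{Ta}. Thus
\[
-P(v)^2\,(u^*)'(v)\le M-\int_0^vu^*\qquad\text{for a.e. }v .
\]
For $u_B$ and $v>|B_b|$, this is an equality by Gauss's theorem.

The function $N(v)=\int_0^v(u^*-u_B^*)$ therefore satisfies $P^2N''\ge N$ for $v>|B_b|$. It is nonpositive for $v\le|B_b|$, because $u\le1$, and it tends to $0$ at infinity. On a component of $\{N>0\}$ it would be convex with limit $0$ at both ends, which is impossible. So $N\le0$. By the layer-cake formula,
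\begin{equation}\label{maj}
\int(u_B-u^\#)\,\psi\ge0
\end{equation}
for every bounded, radially nonincreasing $\psi\ge0$.

The choice $\psi=u^\#$ gives
\[
\int u_B^2-\int u^2\ge\int(u_B-u^\#)^2 .
\]
Riesz's rearrangement inequality and the choice $\psi=G*(u_B+u^\#)$ give
\[
\int u\,(G*u)\le\int u^\#(G*u^\#)\le\int u_B\,(G*u_B).
\]
By \eqref{split}, $E[\rho]\ge E[\rho_B]$. Equality forces $u^\#=u_B$ and equality in Riesz's inequality. Since $G$ is strictly decreasing, the latter holds only if $u$ is a translate of $u^\#$ \cite[Theorem 3.9]{LL}. \qed

\medskip
For $\alpha=1$, equation \eqref{split} shows that all flat patches of mass $M$ have the same energy, so uniqueness fails there. The simulations in \cite{HP2} correspond to $\alpha=10$. The preference for ellipses conjectured there therefore cannot be explained by a lower energy of the elliptical patch.

\section{Conclusions and open problems}

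The diffusionless Holm--Putkaradze equation was analyzed for general nonnegative mobilities. Ordering the particles by the time at which they last moved gave a substitute for the maximum principle, with the sharp constants $2$ and $1+\pi/2$. On the line, for jamming mobilities, the growth of the total absolute force gave convergence for all compactly supported data. Dilute clouds were shown to select the overpacked state \eqref{star} and not a flat patch.

This behaviour differs from that of the local models of \cite{CKY,DFR,PR}, in which the density of a saturated region is prescribed. With an averaged mobility it depends on the history of the aggregate. A flat patch keeps bulk density $1$, whereas a large mass deposited gradually reaches bulk density $2$.

Three questions remain open. The first is convergence without symmetry for $d\ge2$, where we know of no analogue of the sign structure in \eqref{Wdot}. The second is the bulk density selected by a cloud that is not dilute. The third is whether a small diffusivity, or a mobility that becomes negative above $1$, relaxes $\rho_*$ to a flat patch. Either change allows buried particles to move, and \eqref{order} then no longer applies.

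\end{document}
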